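\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sph}{S^{n-1}}
\newcommand{\lf}{L\!f}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tS}{\widetilde{Sq}}
\newcommand{\tL}{\widetilde{\lf}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\pagestyle{plain}
\title{A Short Proof of the Volume Bounds for Nonnegative Polynomials,
Sums of Squares and Powers of Linear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blekherman determined, for fixed degree and a growing number of
variables, the order of the volume radius of the bases of three cones:
nonnegative forms, sums of squares and sums of even powers of linear
forms. We give a short proof of all six of his bounds. Forms are
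treated as symmetric tensors, and the estimates come from the
polarization formula and one covering argument. No harmonic analysis
is used, and the only theorem quoted is the Blaschke--Santal\'o
inequality.
\end{abstract}
\maketitle

\section{Introduction}

Write $P_{n,m}$ for the space of real forms of degree $m$ in $n$
variables. We are concerned with the following convex cones in
$P_{n,2k}$:
\begin{align*}
C&=\{f \mid f\geq 0 \text{ on } \R^n\},\\
Sq&=\{q_1^2+\dots+q_s^2 \mid s\geq 1,\ q_i\in P_{n,k}\},\\
\lf&=\{l_1^{2k}+\dots+l_s^{2k} \mid s\geq 1,\ l_i\in P_{n,1}\}.
\end{align*}
They satisfy $\lf\subseteq Sq\subseteq C$, and Hilbert \cite{hilbert}
found all cases in which $Sq=C$. Blekherman \cite{bl} measured the gaps
between them. He showed that for fixed $k$ their natural bases have
volume radii of order $n^{-k+1/2}$, $n^{-k/2}$ and $n^{-1/2}$
respectively.

His proof compares three inner products on the spaces of spherical
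harmonics, and uses the eigenvalues of an integral operator and the
fact that $Sq$ contains its dual cone. It quotes polynomial
inequalities of Barvinok, Kellogg and Duoandikoetxea, and the geometric
inequalities of Urysohn, Rogers--Shephard and Blaschke--Santal\'o.
Barvinok and Blekherman \cite{bb} treated two of the six bounds in the
setting of orbits of compact groups. The method was extended to biforms
by Klep, McCullough, \v{S}ivic and Zalar \cite{kmsz} and to
multihomogeneous forms by Erg\"ur \cite{ergur}. Erg\"ur's argument
keeps the harmonic analysis and brings in the Bourgain--Milman and
Lutwak--Yang--Zhang inequalities. For ordinary forms it loses a factor
$n^{1/2}$ in two of the bounds.

The proof below quotes only the Blaschke--Santal\'o inequality. The
saving comes from estimating all three volumes in the Euclidean metric
of tensors. One then needs just a one-sided comparison of that metric
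with the $L^\infty$ and $L^2$ norms, and the polarization formula gives
both in a few lines.

The ingredients have a history. From \cite{bl} we keep the duality
between $C$ and $\lf$, the idea of bounding $C$ from above by
symmetrizing a polar body, and the idea of bounding $Sq$ from above
through a quadratic form on $P_{n,k}$. The tensor description of the
polar body is in \cite[Example 1.2]{bb}. Closest in method is the work
of Aubrun and Szarek \cite{as} on separable quantum states, which
combines nets in tensor products with symmetrization; see also
\cite{swz}. Lemma \ref{net} is a version of the usual covering bound
for random tensors \cite{ts}, and Lemma \ref{rows} is a known estimate
for rank-one approximation \cite{kt}. Certifying a sum of squares by
the norm of a flattened tensor is standard in optimization
\cite{bgl,hss}. We prove everything that we use from these sources.

\section{Main Theorems}

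Throughout, $n\geq 2$ and $k\geq 1$. Let $\sigma$ be the uniform
probability measure on $\sph$, and let $\|f\|_2$ and $\|f\|_\infty$ be
the norms of a form in $L^2(\sigma)$ and $L^\infty(\sigma)$. Put
\[
M=\Bigl\{f\in P_{n,2k} \Bigm| \int f\,d\sigma=0\Bigr\},\qquad
D=\dim M=\binom{n+2k-1}{2k}-1,
\]
and $B_M=\{f\in M\mid \|f\|_2\leq 1\}$. With
$r^{2k}=(x_1^2+\dots+x_n^2)^k$, each of the three cones $L$ has the
translated base
\[
\widetilde{L}=\{f\in M\mid r^{2k}+f\in L\}.
\]
We write $a\asymp b$ if, for all $n\geq 2$, the ratio $a/b$ lies
between two positive constants that depend only on $k$. For instance,
$D\asymp n^{2k}$.

\begin{theorem}\label{mainC}
The nonnegative forms satisfy
\[
\biggl(\frac{\Vol\tC}{\Vol B_M}\biggr)^{1/D}\asymp n^{-1/2}.
\]
\end{theorem}

\begin{theorem}\label{mainS}
The sums of squares satisfy
\[
\biggl(\frac{\Vol\tS}{\Vol B_M}\biggr)^{1/D}\asymp n^{-k/2}.
\]
\end{theorem}

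\begin{theorem}\label{mainL}
The sums of $2k$-th powers of linear forms satisfy
\[
\biggl(\frac{\Vol\tL}{\Vol B_M}\biggr)^{1/D}\asymp n^{-k+1/2}.
\]
\end{theorem}

These are the main results, Theorems 2.1--2.3, of \cite{bl}. The third
is stated there for large $n$ and with an extra factor $n^{\epsilon}$
in the upper bound, although the form above can also be deduced from
\cite[Theorem 8.1]{bl}. Our constants are explicit. We have not
optimized their dependence on $k$, and do not claim the particular
values found in the later sections of \cite{bl}.

Section 3 fixes the tools and Section 4 describes the plan. The three
cones are treated in Sections 5, 7 and 8. Section 6 converts the
estimates to the normalization by $B_M$.

\section{Preliminaries}

\subsection{Forms as Symmetric Tensors}
Give $T_m=(\R^n)^{\otimes m}=\R^{n^m}$ its standard inner product
$(a,b)$ and norm $|a|$. We identify $f\in P_{n,m}$ with the unique
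symmetric tensor for which
\[
f(x)=(f,x^{\otimes m}).
\]
On forms this is the Bombieri inner product, a multiple of the
differential metric of \cite{bl}. The tensor $u^{\otimes m}$ is the
form $x\mapsto (u,x)^m$. For $q\in P_{n,k}$ the form $q^2$ is the
symmetrization of $q\otimes q$, so $(f,q^2)=(f,q\otimes q)$ for all
$f\in P_{n,2k}$.

By rotation invariance $\int u^{\otimes 2k}\,d\sigma(u)=\gamma r^{2k}$,
where
\[
\gamma=\int u_1^{2k}\,d\sigma(u)
=\frac{1\cdot 3\cdots(2k-1)}{n(n+2)\cdots(n+2k-2)}\asymp n^{-k}.
\]
Pairing with $f$ gives $\int f\,d\sigma=\gamma\,(f,r^{2k})$. In
particular,
\begin{equation}\label{perp}
(f,r^{2k})=0\qquad\text{for } f\in M.
\end{equation}

For $f\in P_{n,m}$ and vectors $u_1,\dots,u_m\in\R^n$, the
\emph{polarization formula} reads
\begin{equation}\label{pol}
(f,u_1\otimes\dots\otimes u_m)
=\frac{1}{m!}\,\E_\varepsilon\bigl[\varepsilon_1\cdots\varepsilon_m
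f(y)\bigr],\qquad y=\sum_{i=1}^m\varepsilon_iu_i,
\end{equation}
where $\E_\varepsilon$ is the average over all signs
$\varepsilon_i=\pm1$. To check it, expand $f(y)=(f,y^{\otimes m})$.
Only the $m!$ terms that contain every $u_i$ once survive the
averaging. We apply \eqref{pol} to unit vectors, using $|y|\leq m$ and
$m^m/m!\leq e^m$.

\subsection{Volume Radius and Polarity}
Let $B=\{f\in M\mid |f|\leq 1\}$. The volume radius and the polar of a
bounded convex set $K\subset M$ are
\[
\rho(K)=\biggl(\frac{\Vol K}{\Vol B}\biggr)^{1/D},\qquad
K^\circ=\{f\in M\mid (f,g)\leq 1\text{ for all }g\in K\}.
\]
The Blaschke--Santal\'o inequality \cite{mp,schneider} states that
every convex body $K$ with centroid at the origin satisfies
\begin{equation}\label{BS}
\rho(K)\,\rho(K^\circ)\leq 1.
\end{equation}
It applies to every $SO(n)$-invariant convex body in $M$. Indeed, the
centroid of such a body is constant on $\sph$ and has integral $0$, so
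it is $0$.

We also use a weak form of the Rogers--Shephard inequality \cite{rs}.

\begin{lemma}\label{width}
Let $K\subset M$ be compact and convex, let $w>0$, and suppose that
\[
\max_{g\in K}\,(f,g)-\min_{g\in K}\,(f,g)\geq w|f|
\qquad\text{for all } f\in M.
\]
Then $\rho(K)\geq w/4$.
\end{lemma}

\begin{proof}
No hyperplane contains $K$, so $\Vol K>0$. The left side of the
hypothesis is the support function of $K-K$, so $wB\subseteq K-K$. Thus
each $z\in\frac w2B$ equals $\frac12(a-b)$ with $a,b\in K$, and
$K\cap(K+z)$ contains $\frac12(a+K)=\frac12(b+K)+z$. By Fubini's
theorem,
\[
(\Vol K)^2=\int_M\Vol\bigl(K\cap(K+z)\bigr)\,dz
\geq (w/2)^D\Vol B\cdot 2^{-D}\Vol K. \qedhere
\]
\end{proof}

\section{Outline of Proofs}

A tensor of order $2k$ can be read as a $2k$-linear form on $T_1$ or as
a bilinear form on $T_k$. Accordingly, for $m\in\{1,k\}$ and $p=2k/m$,
define the norm
\[
N_m(f)=\max\bigl\{(f,a_1\otimes\dots\otimes a_p)\bigm|
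a_i\in T_m,\ |a_i|=1\bigr\}.
\]
Its unit ball $Q_m=\{f\in M\mid N_m(f)\leq1\}$ is a centrally
symmetric, $SO(n)$-invariant convex body. Define also the compact
invariant set
\[
V=\conv\{u^{\otimes 2k}-\gamma r^{2k}\mid u\in\sph\}\subset M.
\]
We shall verify that
\[
Q_1\subseteq\tC=-V^\circ,\qquad
Q_k\subseteq\tS\subseteq e^{2k}n^k\,Q_k^\circ,\qquad
\tL=\gamma^{-1}V.
\]
By \eqref{BS}, all six bounds then follow from lower bounds for
$\rho(Q_m)$ and $\rho(V)$. A covering argument gives the first, and
Lemma \ref{width} gives the second. It remains to divide by
$\rho(B_M)$, which turns out to be of order $n^k$.

\section{Nonnegative Polynomials}

In the tensor metric the bounds for $C$ take the following form.

\begin{theorem}\label{fullC}
We have
\[
\frac{1}{16k}\sqrt{\frac Dn}\leq\rho(\tC)\leq 4e^{2k}n^{k-1/2}.
\]
In particular $\rho(\tC)\asymp n^{k-1/2}$.
\end{theorem}

\subsection{Proof of the Lower Bound}
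If $f\in Q_1$, then $|f(u)|=|(f,u^{\otimes 2k})|\leq1$ on $\sph$. Hence
$Q_1\subseteq\tC$, and the bound is the case $m=1$ of the next lemma.

\begin{lemma}\label{net}
For $m\in\{1,k\}$ and $p=2k/m$,
\[
\rho(Q_m)\geq\frac1{8p}\sqrt{\frac{D}{n^m}}.
\]
\end{lemma}

\begin{proof}
Let $A$ be a maximal set of unit vectors of $T_m$ whose mutual
distances exceed $1/(2p)$. The balls of radius $1/(4p)$ about its
points are disjoint and lie in a ball of radius $1+1/(4p)$. So $A$ has
at most $(4p+1)^{n^m}$ points, and
\[
Z=\{a_1\otimes\dots\otimes a_p\mid a_i\in A\}
\]
has at most $(4p+1)^{pn^m}$. Take a product attaining $N_m(f)$ and
replace its factors, one at a time, by nearest points of $A$. Each of
the $p$ steps changes the value by at most $N_m(f)/(2p)$. Therefore
\begin{equation}\label{disc}
N_m(f)\leq 2\max_{z\in Z}\,(f,z).
\end{equation}

Put $t=2p\sqrt{n^m/D}$. Fix $z\in Z$ and let $z'$ be its orthogonal
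projection to $M$, so that $|z'|\leq1$. If $f\in B$ and $(f,z)>t$, then
\[
|f-tz'|^2\leq 1-2t^2+t^2\leq e^{-t^2}.
\]
Such $f$ therefore fill at most the fraction
$e^{-Dt^2/2}=e^{-2p^2n^m}$ of $B$. Summing over $Z$ gives at most
$\bigl((4p+1)e^{-2p}\bigr)^{pn^m}$, which is less than $1/2$ because
$p\geq2$. By \eqref{disc} the rest of $B$ lies in $2tQ_m$. Hence
$2t\rho(Q_m)\geq2^{-1/D}\geq1/2$.
\end{proof}

\subsection{Proof of the Upper Bound}
For $f\in M$, \eqref{perp} gives
$(f,u^{\otimes2k}-\gamma r^{2k})=f(u)$. It follows that
\begin{equation}\label{polar}
V^\circ=\{f\in M\mid f\leq1\text{ on }\sph\}=-\tC.
\end{equation}
Since $f$ has mean zero on the sphere, it also follows that
\[
\max_{g\in V}\,(f,g)-\min_{g\in V}\,(f,g)
=\max_{\sph}f-\min_{\sph}f\geq\|f\|_\infty .
\]
To apply Lemma \ref{width} we bound $\|f\|_\infty$ from below.

\begin{lemma}\label{rows}
Every $f\in P_{n,m}$ satisfies $|f|\leq e^mn^{(m-1)/2}\|f\|_\infty$.
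\end{lemma}

\begin{proof}
By \eqref{pol}, $(f,u_1\otimes\dots\otimes u_m)\leq e^m\|f\|_\infty$
for all unit vectors $u_i$. Let $u_1,\dots,u_{m-1}$ be coordinate
vectors and maximize over $u_m$. This shows that each row of $f$,
viewed as an $n^{m-1}\times n$ matrix, has length at most
$e^m\|f\|_\infty$. Now add the squared lengths of the rows.
\end{proof}

Lemmas \ref{width} and \ref{rows} yield
\begin{equation}\label{V}
\rho(V)\geq\tfrac14\,e^{-2k}n^{-k+1/2}.
\end{equation}
In particular $V$ is a convex body. By \eqref{BS} and \eqref{polar} we
have $\rho(\tC)\leq1/\rho(V)$, which completes the proof of Theorem
\ref{fullC}.

\section{The Integral Metric}

Polarization at random vectors gives the $L^2$ counterpart of Lemma
\ref{rows}.

\begin{lemma}\label{L2}
Every $f\in P_{n,m}$ satisfies $|f|\leq e^mn^{m/2}\|f\|_2$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_m$ be independent and uniform on $\sph$. The
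coordinates of $u_1\otimes\dots\otimes u_m$ are orthogonal random
variables with second moment $n^{-m}$. For each choice of signs the
vector $y$ in \eqref{pol} has a rotation invariant distribution, so
$\E f(y)^2=\|f\|_2^2\,\E|y|^{2m}\leq m^{2m}\|f\|_2^2$. Squaring
\eqref{pol} and using the Cauchy--Schwarz inequality, we get
\[
n^{-m}|f|^2=\E\,(f,u_1\otimes\dots\otimes u_m)^2
\leq\frac{\E_\varepsilon\E f(y)^2}{(m!)^2}\leq e^{2m}\|f\|_2^2.
\qedhere
\]
\end{proof}

The reverse inequality fails for forms such as $r^{2k}$, but it holds
on average, and this is enough for volumes.

\begin{lemma}\label{ball}
We have $\sqrt D\leq\rho(B_M)\leq e^{2k}n^k$.
\end{lemma}

\begin{proof}
Lemma \ref{L2} gives $B_M\subseteq e^{2k}n^kB$. For the lower bound,
let $f_1,\dots,f_D$ be a basis of $M$, orthonormal for $(\cdot,\cdot)$,
along the axes of the ellipsoid $B_M$. The semiaxes have lengths
$1/\|f_i\|_2$. For $u\in\sph$, Bessel's inequality gives
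$\sum_if_i(u)^2=\sum_i(f_i,u^{\otimes2k})^2\leq1$, and so
$\sum_i\|f_i\|_2^2\leq1$. Comparing geometric and arithmetic means,
\[
\rho(B_M)^{-2}=\Bigl(\prod_i\|f_i\|_2^2\Bigr)^{1/D}\leq\frac1D.
\qedhere
\]
\end{proof}

Since $D\asymp n^{2k}$, every convex body $K\subset M$ satisfies
\begin{equation}\label{convert}
\biggl(\frac{\Vol K}{\Vol B_M}\biggr)^{1/D}
=\frac{\rho(K)}{\rho(B_M)}\asymp n^{-k}\rho(K).
\end{equation}
Thus Theorem \ref{fullC} implies Theorem \ref{mainC}.

\section{Sums of Squares}

By \eqref{convert}, Theorem \ref{mainS} is a consequence of the
following bounds.

\begin{theorem}\label{fullS}
We have
\[
\frac1{16}\sqrt{\frac D{n^k}}\leq\rho(\tS)
\leq16\,e^{2k}n^k\sqrt{\frac{n^k}D}.
\]
In particular $\rho(\tS)\asymp n^{k/2}$.
\end{theorem}

\subsection{Proof of the Upper Bound}
Any $g\in\tS$ can be written as $g=\sum q_i^2-r^{2k}$, and integration
shows that $\sum\|q_i\|_2^2=1$. For $f\in Q_k$, \eqref{perp} and Lemma
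\ref{L2} give
\[
(f,g)=\sum_i(f,q_i\otimes q_i)\leq\sum_i|q_i|^2\leq e^{2k}n^k.
\]
So $\tS\subseteq e^{2k}n^kQ_k^\circ$, and
$\rho(\tS)\leq e^{2k}n^k/\rho(Q_k)$ by \eqref{BS}. Now apply Lemma
\ref{net} with $m=k$ and $p=2$.

\subsection{Proof of the Lower Bound}
View $f\in Q_k$ as a symmetric $n^k\times n^k$ matrix $F$. Its operator
norm is $N_k(f)\leq1$, so $I+F$ is positive semidefinite. Therefore
\[
r^{2k}(x)+f(x)=\bigl((I+F)x^{\otimes k},x^{\otimes k}\bigr)
=\bigl|(I+F)^{1/2}x^{\otimes k}\bigr|^2
\]
is a sum of squares of forms of degree $k$. Thus $Q_k\subseteq\tS$, and
the same case of Lemma \ref{net} gives the bound.

\section{Sums of $2k$-th Powers of Linear Forms}

By \eqref{convert} again, Theorem \ref{mainL} follows from the last
pair of bounds.

\begin{theorem}\label{fullL}
We have
\[
\frac{n^{-k+1/2}}{4e^{2k}\gamma}\leq\rho(\tL)
\leq\frac{16k}{\gamma}\sqrt{\frac nD}.
\]
In particular $\rho(\tL)\asymp n^{1/2}$.
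\end{theorem}

\subsection{Proof of the Lower Bound}
The elements of $\lf$ are the sums $\sum\lambda_iu_i^{\otimes2k}$ with
$\lambda_i\geq0$ and $u_i\in\sph$. Such a sum has integral
$\gamma\sum\lambda_i$. Hence $\tL=\gamma^{-1}V$, and the bound follows
from \eqref{V}.

\subsection{Proof of the Upper Bound}
By \eqref{BS}, \eqref{polar} and the lower bound of Theorem
\ref{fullC},
\[
\gamma\,\rho(\tL)=\rho(V)\leq\frac1{\rho(\tC)}\leq16k\sqrt{\frac nD}.
\]

\end{document}
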